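# Spontaneous CP violation and monodromy in Calabi–Yau flux compactifications

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when CP-invariant three-form fluxes break CP spontaneously in Type IIB Calabi–Yau orientifolds, using the exact periods and allowing any number of complex structure moduli. Some integer flux has an isolated CP-breaking vacuum if and only if the special geometry is not symmetric. In that case, which includes every family with a conifold point, such vacua are dense in the moduli space at arbitrarily weak coupling. Their number with tadpole at most $L$ grows as $L^{h^{2,1}_-+1}$, and we compute the coefficient. We also establish an explicit CP-breaking vacuum on the mirror octic, with all instanton corrections included.

## 1 Introduction

The observed CP violation needs a dynamical origin in string theory, where four-dimensional CP descends from a higher-dimensional gauge symmetry [1, 2]. Three-form fluxes generate a computable potential for the complex structure moduli and the axio-dilaton [3]. It is therefore natural to ask whether a CP-invariant flux can fix these fields at an isolated point that violates CP.

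On toroidal orientifolds, Kobayashi and Otsuka found only CP-breaking minima that are joined to CP-conserving ones by flat directions [4]. Ishiguro, Kobayashi and Otsuka extended the question to Calabi–Yau (CY) threefolds with the prepotential truncated to its cubic term [5]. They identified CP with an outer automorphism of the symplectic modular group, and they found isolated CP-breaking vacua numerically on $\mathbb{CP}_{11169}[18]$. They found none for one-modulus models, for $\mathbb{CP}_{11222}[8]$, or for superpotentials of even degree.

Bönisch, Elmi, Kashani-Poor and Klemm later showed that the full prepotential respects CP, and they studied CP-conserving supersymmetric vacua [6]. Recent analyses of cubic models, with RR flux alone [7] or with one modulus and $W=0$ [8], again gave CP-conserving vacua or flat directions. To our knowledge, no general criterion has been given, and no isolated CP-breaking vacuum of a CP-invariant flux has been established for exact periods.

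In this paper we give the criterion. There are exactly two cases.

- If the special geometry is symmetric, no CP-breaking vacuum is isolated. This proves, for all fluxes, the negative findings of [4, 5] for the $STU$, one-modulus and $\mathbb{CP}_{11222}[8]$ cubic prepotentials.
- Otherwise, CP-breaking vacua with a massive axio-dilaton and massive complex structure moduli are dense. This holds for both the odd and the even superpotential.

All the threefolds examined in [5] belong to the second case once their exact periods are used. Their apparent failure to break CP comes from the cubic truncation.

We work with the tree-level no-scale potential and do not stabilize the Kähler moduli. The general existence and counting statements place no fixed bound on the tadpole.

Sec. 2 describes CP and the monodromy group. In Sec. 3 the vacuum conditions for CP-invariant fluxes are reduced to an eigenvalue problem. Sec. 4 contains the main theorem, its proof and the explicit example. We conclude in Sec. 5.

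## 2 CP and symplectic monodromy

### 2.1 CP transformation of the periods

Let $\mathcal M$ be a CY threefold with an O3/O7 projection. We write $V=H^3_-(\mathcal M,\mathbb R)$, $\langle a,b\rangle=\int a\wedge b$ and $n=h^{2,1}_-\ge1$. After passing to a finite cover, the moduli space $\mathcal B$ is a smooth connected quasi-projective variety of dimension $n$. We take $z$ in its universal cover $\tilde{\mathcal B}$, so that $V$ and its integral lattice are fixed while the Hodge decomposition varies.

The Kähler potential is $K_{\rm cs}=-\ln(-i\langle\Omega,\bar\Omega\rangle)$. At any given point we can choose the coordinates and the normalization of $\Omega$ so that $\chi_i=\partial_i\Omega$ has type $(2,1)$ and
$$
\langle\Omega,\bar\Omega\rangle=i,\qquad \langle\chi_i,\bar\chi_j\rangle=-i\delta_{ij}. \tag{1}
$$
In this frame we set $C_{ijk}=i\langle\chi_k,\partial_i\partial_j\Omega\rangle$.

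The subspace $P=H^{2,1}\oplus H^{0,3}$ is Lagrangian, and $V_{\mathbb C}=P\oplus\bar P$. The Hodge norm makes this sum orthogonal. It equals $\|G\|^2=-i\langle\bar G,G\rangle$ on $P$, and the negative of this expression on $\bar P$.

By a CP symmetry we mean an antiholomorphic involution $z\mapsto z^*$ and an integral involution $\sigma$ of $V$ such that
$$
\langle\sigma a,\sigma b\rangle=-\langle a,b\rangle,\qquad \sigma H^{p,q}(z)=H^{q,p}(z^*). \tag{2}
$$
We assume throughout that one is given. The eigenspaces $V_\pm$ of $\sigma$ are Lagrangian.

For example, near a large complex structure point one has $\Omega=X^I\alpha_I-\mathcal F_I\beta^I$ with prepotential
$$
F(u)=\tfrac16\kappa_{ijk}u^iu^ju^k+\tfrac12\kappa_{ij}u^iu^j+\kappa_iu^i+\tfrac12\kappa_0+F_{\rm inst}.
$$
Here $2\kappa_{ij}$ is integral and $\kappa_0$ is imaginary. Every term except the quadratic one obeys $F(-\bar u)=-\overline{F(u)}$. Hence $\Omega(-\bar u)=-\sigma\overline{\Omega(u)}$, with
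$$
V_-={\rm span}\{\alpha_0,\beta^i\},\qquad V_+={\rm span}\{\beta^0,\ \alpha_i-\kappa_{ij}\beta^j\}.
$$
The CP transformation of [5] is thus exact, as observed in [6].

### 2.2 Two classes of special geometry

At each point, $\mathfrak{sp}(V_{\mathbb C})$ is graded, with grade $k$ mapping $H^{p,q}$ to $H^{p+k,q-k}$. We call a special geometry *symmetric* if there is a connected semisimple group $\mathsf G\subset Sp(V)$ with two properties:

- Its complexified Lie algebra is graded as $\mathfrak g^{-1}\oplus\mathfrak g^0\oplus\mathfrak g^1$.
- The Hodge decompositions fill an open subset of one $\mathsf G$-orbit $\mathcal D$.

Then $\mathcal D$ is Hermitian symmetric. These are the geometries listed by Cremmer and Van Proeyen [9]. They include the prepotentials $u^3$, $(u^1)^2u^2$ and $u^1u^2u^3$.

We need the following form of a known dichotomy, due in this setting to Cecotti [10] (see also [11]). We include a short proof.

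**Lemma.** *Either the special geometry of $\mathcal B$ is symmetric, or the monodromy group $\Gamma$ is Zariski dense in $Sp(V_{\mathbb C})$. The second case holds if $\Gamma$ contains a conifold monodromy $v\mapsto v+m\langle\delta,v\rangle\delta$ with $m\neq0$ and $\delta\ne0$.*

*Proof.* We use the structure theorem for polarized integral variations of Hodge structure on a smooth quasi-projective variety [12]. It states that the identity component $\mathsf G$ of the Zariski closure of $\Gamma$ is semisimple and normal in the generic Mumford–Tate group. It also states that the lifted period map takes values in one orbit of $\mathsf G(\mathbb R)^+$.

The complex Lie algebra $\mathfrak g$ of $\mathsf G$ is therefore graded at every $z$, and it is closed under conjugation. Moreover, $\mathfrak g^{-1}$ contains the derivatives $\theta_i$ of the Hodge filtration. They satisfy $\theta_i\Omega=\chi_i$, $\bar\theta_i\Omega=0$ and $\bar\theta_i\chi_j=\delta_{ij}\Omega$.

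Identify $\mathfrak{sp}(V_{\mathbb C})$ with ${\rm Sym}^2V_{\mathbb C}$ by $(ab)(v)=\langle a,v\rangle b+\langle b,v\rangle a$. Grade 3 is spanned by $\Omega^2$, and grade 2 by the $\Omega\chi_i$.

Suppose that $\mathfrak g^2$ or $\mathfrak g^3$ is nonzero at some point. Since $[\bar\theta_i,\Omega\chi_j]=\delta_{ij}\Omega^2$, we have $\Omega^2\in\mathfrak g$. Next, $[\theta_i,\Omega^2]=2\Omega\chi_i$, so $\mathfrak g$ contains $\Omega^2$, $\Omega\chi_i$ and their conjugates. We also have
$$
[\Omega^2,\bar\Omega\bar\chi_i]=2i\,\Omega\bar\chi_i,\qquad
[\Omega^2,\bar\Omega^2]=4i\,\Omega\bar\Omega,\qquad
[\Omega a,\bar\Omega b]=i\,ab+\langle a,b\rangle\Omega\bar\Omega
$$
for $a,b\in H^{2,1}\oplus H^{1,2}$. These brackets and their conjugates give $\mathfrak g=\mathfrak{sp}(V_{\mathbb C})$.

Otherwise $\mathfrak g=\mathfrak g^{-1}\oplus\mathfrak g^0\oplus\mathfrak g^1$. Let $\xi\in\mathfrak g^{-1}$ satisfy $\xi\Omega=0$. Since $[\xi,\theta_i]\in\mathfrak g^{-2}=0$, we get $\xi\chi_i=0$. Since $\xi$ is symplectic, $\xi\bar\chi_i=0$, so $\xi=0$. The orbit thus has dimension $n$, and the geometry is symmetric.

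Finally, a conifold monodromy gives $\delta^2\in\mathfrak g$. Its grade 3 component is a nonzero multiple of $\langle\delta,\bar\Omega\rangle^2\Omega^2$. If this vanished for all $z$, the real vector $\delta$ would be orthogonal to $\Omega$, the $\chi_i$ and their conjugates, forcing $\delta=0$. ∎

## 3 CP-invariant flux compactifications

### 3.1 Vacuum conditions

Write the axio-dilaton as $S=c+is$, and let
$$
G_3=F_3-SH_3,\qquad W=\langle G_3,\Omega\rangle,\qquad N_{\rm flux}=\langle H_3,F_3\rangle .
$$
Up to the volume factor, the scalar potential is [3]
$$
\mathcal U=\frac{\|G_3\|^2}{s}-2N_{\rm flux}=\frac2s\,\big\|(G_3)_{\bar P}\big\|^2 . \tag{3}
$$
A *vacuum* is a zero of $\mathcal U$ for a nonzero flux. Equivalently $D_SW=D_iW=0$, or $G_3\in P$. At a vacuum, $\|G_3\|^2=2sN_{\rm flux}$.

CP acts by $(z,S)\mapsto(z^*,-\bar S)$. A vacuum is *CP-breaking* if its Hodge decomposition and axio-dilaton are not fixed by CP, even when CP is combined with a duality.

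There are two classes of CP-invariant fluxes [5]:

- $F_3\in V_-$ and $H_3\in V_+$, giving the odd superpotential;
- $F_3\in V_+$ and $H_3\in V_-$, giving the even superpotential.

They are exchanged by $\sigma\to-\sigma$, which preserves (2). It therefore suffices to treat the first class.

Choose bases $e_I$ of $V_+$ and $e^I$ of $V_-$ with $\langle e_I,e^J\rangle=\delta_I^J$. Write $H_3=h^Ie_I$ and $F_3=f_Ie^I$, so that $N_{\rm flux}=f\cdot h$.

The form $-i\langle\bar G,G\rangle$ is positive on $P$ and vanishes on $V_-\otimes\mathbb C$. Hence $P$ is a graph,
$$
P=\{k^Ie_I+(\tau k)_Ie^I\ :\ k\in\mathbb C^{n+1}\},\qquad \tau(z)=\Theta(z)+iY(z).
$$
The matrix $\tau$ is symmetric because $P$ is Lagrangian. The norm of the displayed vector is $2k^\dagger Yk$, so $Y>0$. Up to conventions, $\tau$ is the usual gauge kinetic matrix in a frame adapted to CP. It satisfies $\tau(z^*)=-\overline{\tau(z)}$.

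The condition $G_3\in P$ reads $f+S\tau h=0$. Its imaginary and real parts give
$$
(\Theta+\lambda Y)\,h=0,\qquad \lambda=\frac{{\rm Re}\,S}{{\rm Im}\,S},\qquad f=\frac{|S|^2}{s}\,Yh . \tag{4}
$$
Because $Y>0$, this eigenvalue problem has $n+1$ real eigenvalues $\lambda_0(z),\dots,\lambda_n(z)$. Two consequences follow.

First, every vacuum of a CP-invariant flux obeys the flux-independent relation $\det(s\Theta+cY)=0$. In particular, $z=z^*$ forces ${\rm Re}\,S=0$.

Second, *every* point $z$ is a vacuum of some real CP-invariant flux, for any value of $s$. The remaining questions are whether these vacua are isolated and whether the fluxes can be quantized. The mass matrix decides both.

### 3.2 Mass matrix

At a vacuum, expand $G_3=w\bar\Omega+\zeta_i\chi_i$ in the frame (1), and put $\alpha=-\delta S/(2is)$. Then $\delta G_3\equiv\alpha\bar G_3$ modulo $P$. Varying the equations $\langle G_3,\bar\Omega\rangle=\langle G_3,D_i\Omega\rangle=0$ gives
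$$
\alpha\bar w-\zeta_i\overline{\delta z^i}=0,\qquad
\alpha\bar\zeta_i-w\overline{\delta z^i}-C_{ijk}\zeta_k\,\delta z^j=0 .
$$
With $\psi=(\alpha,\delta z)$, these equations become
$$
w\bar\psi+Z\psi=0,\qquad
Z=\begin{pmatrix}0&-\bar\zeta_j\\-\bar\zeta_i&C_{ijk}\zeta_k\end{pmatrix}. \tag{5}
$$
This is the standard fermion mass matrix [13]. Since $Z$ is symmetric, the real determinant of (5) is $\pm\det(|w|^2-Z^\dagger Z)$. We define
$$
\mu=\frac{\det(|w|^2-Z^\dagger Z)}{(|w|^2+|\zeta|^2)^{n+1}} . \tag{6}
$$

The potential (3) is a sum of squares. All $2n+2$ real scalars are therefore massive exactly when $\mu\neq0$, and we then call the vacuum *nondegenerate*. A nondegenerate vacuum is isolated.

The quantity $\mu$ does not change when $G_3$ is multiplied by a complex number. For a simple eigenvalue $\lambda_a$ it is thus a function $\mu_a(z)$ of $z$ alone.

## 4 CP-conserving and CP-breaking vacua

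We call $z$ *regular* if it has the following three properties.

1. The $\lambda_a(z)$ are distinct and nonzero.
2. All $\mu_a(z)$ are nonzero.
3. No integral anti-symplectic automorphism of $V$ maps each $H^{p,q}(z)$ to $H^{q,p}(z)$.

By Property 3, every vacuum at a regular point is CP-breaking.

**Theorem.** *Exactly one of the following holds.*

**(A)** *The special geometry is symmetric. Every CP-breaking vacuum of a CP-invariant flux is joined to a CP-conserving vacuum in $\mathcal D\times\{s>0\}$ by an exactly flat direction.*

**(B)** *The monodromy is Zariski dense. The regular points form an open dense set of full measure in $\tilde{\mathcal B}$. The pairs $(z,s)$ at which a CP-invariant integer flux has a nondegenerate CP-breaking vacuum are dense in $\tilde{\mathcal B}\times\mathbb R_{>0}$.*

*More precisely, let $\mathcal K$ be a closed coordinate ball of regular points, and let $0<s_1<s_2$. Count the pairs consisting of a CP-invariant integer flux with $N_{\rm flux}\le L$ and a vacuum with $z\in\mathcal K$ and $s_1\le s\le s_2$. Their number is*
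$$
\frac{4^nL^{n+1}}{(n+1)\,\nu}\,\ln\frac{s_2}{s_1}\int_{\mathcal K}\sum_{a=0}^n\frac{|\mu_a|}{\prod_{b\ne a}|\lambda_a-\lambda_b|}\;d{\rm vol}\;+\;O\big(L^{n+1/2}\big). \tag{7}
$$

Here $d{\rm vol}=\det(\partial_i\partial_{\bar j}K_{\rm cs})\prod_i d\,{\rm Re}z^i\,d\,{\rm Im}z^i$. The constant $\nu$ is the covolume of the lattice of CP-invariant fluxes for the measure $df\,dh$. The count is for one class of fluxes, and duality images are not identified.

By the Lemma, the geometry is symmetric or the monodromy is dense. The conclusions of (A) and (B) exclude each other. We prove (A) in Sec. 4.1 and (B) in Secs. 4.2 and 4.3.

### 4.1 Symmetric geometries

We use the convexity argument of Kempf and Ness, which is closely related to the description of attractor flat directions in symmetric models [14].

Let $\mathfrak p(z)$ be the real part of $\mathfrak g^{-1}\oplus\mathfrak g^1$ at $z$. Its elements exchange $P$ and $\bar P$, so they are self-adjoint for the Hodge norm. The same construction applies to the $SL(2,\mathbb R)$ acting on $S$ and $(F_3,H_3)$.

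By the Cartan decomposition, any two points $m_0,m_1$ of $\mathcal D\times\{s>0\}$ are joined by a unique geodesic $m_t=e^{t\xi}m_0$. Here $\xi$ lies in the sum of the two spaces $\mathfrak p$ at $m_0$. It acts on the flux $\Phi=(F_3,H_3)$ as a self-adjoint operator for the norm $\|\Phi\|^2_{m_0}=\|G_3\|^2/s$. Diagonalizing $\xi$ gives
$$
\mathcal U(m_t)=\|e^{-t\xi}\Phi\|_{m_0}^2-2N_{\rm flux}=\sum_k c_k\,e^{-2t\xi_k}-2N_{\rm flux},\qquad c_k\ge0 .
$$
This function is convex and nonnegative. If $m_0$ and $m_1$ are vacua, it vanishes on the whole segment.

The space $\mathfrak p(z)$ consists of the infinitesimal variations of the Hodge decomposition, so (2) implies $\sigma\mathfrak p(z)\sigma=\mathfrak p(z^*)$. Thus CP preserves $\mathcal D$ and maps geodesics to geodesics.

Now take $m_0$ to be a CP-breaking vacuum and $m_1\ne m_0$ its CP image. CP reverses the segment between them, so it fixes the vacuum $m_{1/2}$. This proves (A).

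The argument uses only the definition of a symmetric geometry. It therefore also applies to the truncated prepotentials listed in Sec. 2.2.

### 4.2 Generic points of non-symmetric geometries

Suppose that $\Gamma$ is Zariski dense. We show that almost every point is regular. The idea is to use monodromy to move to an auxiliary geometry in which $C_{ijk}$ is negligible.

**Step 1: Properties 1 and 2 are a polynomial condition.** Let $J=(\Omega,\partial_i\Omega,\partial_i\partial_j\Omega)$. We construct a polynomial $\mathcal R(J,\bar J)$ that is nonzero exactly when Properties 1 and 2 hold. The construction applies to any local special geometry on $V$, whether or not it is CP symmetric.

The space $P$ is spanned by $\bar\Omega$ and the $D_i\Omega$. Hence $\tau$ and its first derivatives are rational in $(J,\bar J)$. Their denominators are products of $\langle\Omega,\bar\Omega\rangle$ and the determinant of the $V_+$ components of this basis, and neither of these vanishes.

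After division by $S$, the linearization of $f+S\tau h=0$ is
$$
(\delta S/S,\delta z)\ \mapsto\ (\delta S/S)\,\tau h+\delta\tau\,h .
$$
Its real determinant is homogeneous of degree $2n+2$ in $h$. It can therefore be written as $d(hh^T)$, where $d$ is a homogeneous polynomial in the matrix entries.

If $\lambda_a$ is simple, the adjugate of $\Theta+\lambda_aY$ is a nonzero multiple of $hh^T$ for the corresponding eigenvector $h$. Properties 1 and 2 are thus equivalent to
$$
\det\Theta\ \prod_{a<b}(\lambda_a-\lambda_b)^2\ \prod_a d\big({\rm adj}(\Theta+\lambda_aY)\big)\ne0 .
$$
This expression is a symmetric polynomial in the $\lambda_a$. It is therefore rational in $(J,\bar J)$, and the only new denominator is a power of $\det Y$. Clearing the nonvanishing denominators gives $\mathcal R$.

**Step 2: an identity would persist under $Sp(V_{\mathbb C})$.** Remove a proper algebraic subset from $\mathcal B$, so that the local coordinates and $\Omega$ can be chosen algebraically. This does not change $\Gamma$. Continuation around a loop now acts by $J\mapsto\gamma J$ with $\gamma\in\Gamma$.

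Assume that $\mathcal R(J(z),\overline{J(z)})$ vanishes identically. The function $\mathcal R(J(z),\overline{J(z')})$ is holomorphic in $z$ and antiholomorphic in $z'$. Since it vanishes on the diagonal, it vanishes everywhere.

We may then continue $z$ and $z'$ around independent loops. This gives $\mathcal R(\gamma_1J(z),\gamma_2\overline{J(z)})=0$ for all $\gamma_1,\gamma_2\in\Gamma$. Zariski density implies
$$
\mathcal R\big(UJ(z),\overline{UJ(z)}\big)=0\qquad\text{for all }U\in Sp(V_{\mathbb C}). \tag{8}
$$

**Step 3: a choice of $U$ that contradicts (8).** Fix $z$, and define a symplectic map $U_t$, with $t>0$, by
$$
\Omega\mapsto\Omega,\qquad \chi_i\mapsto t\chi_i,\qquad \bar\chi_i\mapsto t^{-1}\bar\chi_i,\qquad\bar\Omega\mapsto\bar\Omega .
$$
Near $z$, the holomorphic family $U_t\Omega$ is again a special geometry, and it has the same Hodge decomposition at $z$. Rescaling the coordinates by $t$ restores (1) and shows that its Yukawa couplings are $t^{-3}C_{ijk}$.

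The real group $Sp(V)$ acts transitively on polarized Hodge decompositions of this type. Composing $U_t$ with a real symplectic map, we can therefore prescribe the Hodge decomposition at $z$ while keeping $C_{ijk}$ arbitrarily small.

Choose $P$ with $Y=\mathbf 1$ and $\Theta=-{\rm diag}(1,2,\dots,n+1)$. Then Property 1 holds, and (4) determines $n+1$ unit vectors $G_3\in P$ up to phases. We are still free to choose the line $H^{0,3}\subset P$. Choose it so that each of these vectors has $|w|^2\notin\{0,\tfrac12\}$.

For $C_{ijk}=0$, Eq. (6) gives
$$
\mu=|w|^{2(n-1)}\big(|w|^2-|\zeta|^2\big)^2\neq0 .
$$
Hence Property 2 holds for large $t$, contradicting (8). The real-analytic function $\mathcal R(J(z),\overline{J(z)})$ is thus not identically zero, and its zero set has measure zero.

**Step 4: Property 3.** An automorphism $\sigma'$ that violates Property 3 at $z$ preserves the Hodge norm there. Only finitely many integral $\sigma'$ can do so for $z$ in a given compact set.

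For each of them, the condition $[\Omega(z)]=[\sigma'\overline{\Omega(z)}]$ defines a real-analytic subset. This subset is proper, because a nonconstant holomorphic map to projective space cannot also be antiholomorphic. Property 3 therefore fails only on a closed set of measure zero.

Properties 1 and 2 are open conditions. The regular set is thus open, dense and of full measure.

### 4.3 Flux quantization and the number of vacua

We now pass from real to integer fluxes, adapting the counting method of Ashok, Denef and Douglas [13] to the equations (4).

Fix a regular point and an eigenvalue $\lambda_a$. Choose a basis of $V_+$ in which $Y=\mathbf 1$ and $\Theta=-{\rm diag}(\lambda_b)$ at that point. This does not change $df\,dh$.

Put $S=s(\lambda+i)$ and $E=(f+S\tau h)/\sqrt2$. At the chosen point $|E|=\|(G_3)_{\bar P}\|$, so $dE$ has the normalization used in (5). We compute two minors of $dE$ on the solution set $E=0$.

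- Since ${\rm Im}(f+S\tau h)=s(\Theta+\lambda Y)h$, the minor with respect to $(f,h^{b\ne a},\lambda)$ has modulus
$$
2^{-n-1}s^{n+1}\,|h^a|\prod_{b\ne a}|\lambda_a-\lambda_b| .
$$
- We have $d^2\alpha=d\lambda\,ds/(4s)$ and $\|G_3\|^2=2sN_{\rm flux}$. By (6), the minor with respect to $(z,\lambda,s)$, per unit $d{\rm vol}$, has modulus
$$
(2sN_{\rm flux})^{n+1}\,|\mu_a|/(4s).
$$

Both minors are nonzero. Hence both $(z,s,h^a)$ and $(f,h)$ are local coordinates on the solution set, and the Jacobian between them is the ratio of the minors. At fixed $(z,s)$ we have $N_{\rm flux}\propto(h^a)^2$. Adding the contributions of the two signs of $h^a$, we obtain
$$
df\,dh=4^nN_{\rm flux}^{\,n}\,dN_{\rm flux}\ \frac{ds}{s}\ \frac{|\mu_a|}{\prod_{b\ne a}|\lambda_a-\lambda_b|}\ d{\rm vol}. \tag{9}
$$

In particular, the fluxes with a vacuum in any given open set of regular $(z,s)$ contain an open cone. Such a cone contains lattice points, which proves density.

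To count them, divide $\mathcal K\times[s_1,s_2]$ into finitely many small cells. Choose the cells so that the map to flux space is injective on the cone over each, for each $a$ and each sign of $h^a$. The part of the image with $N_{\rm flux}\le L$ is the dilate by $\sqrt L$ of a fixed bounded region in $\mathbb R^{2n+2}$ with piecewise smooth boundary.

The number of lattice points in this dilate is its volume divided by $\nu$, up to $O(L^{n+1/2})$. Integrating (9) and summing over $a$ gives (7). This completes the proof of the Theorem. ∎

A flux with a vacuum in a fixed compact region has norm $O(\sqrt L)$, so there are only $O(L^{n+1})$ such CP-invariant fluxes in all. By (7), a positive proportion of them have a nondegenerate CP-breaking vacuum, provided that the region has nonempty interior. The distribution in $s$ is $ds/s$, whereas unrestricted fluxes are distributed as $dc\,ds/s^2$ [13].

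### 4.4 One modulus case: $\mathbb{CP}_{11114}[8]$

We now give an explicit vacuum for the mirror octic, one of the models whose cubic truncation has no isolated CP-breaking vacuum. Its prepotential in an integral basis is [15]
$$
F=\frac{u^3}{3}-\frac{11}{6}u+\frac{2i}{3}\eta+\varphi(u),\qquad \eta=\frac{111\,\zeta(3)}{4\pi^3}=1.075817\ldots,
$$
where $\varphi$ is the instanton series and $u=x+iy$.

For $F_3=f^0\alpha_0+f_1\beta^1$ and $H_3=h^1\alpha_1+h_0\beta^0$, we have $W=\tfrac13f^0A+h^1SB$ and $e^{-K_{\rm cs}}=\tfrac83k$, with
$$
\begin{aligned}
A&=u^3-3p_1u-4i\eta-6\varphi+3u\varphi', & p_1&=f_1/f^0-11/6,\\
B&=u^2+p_2+\varphi', & p_2&=h_0/h^1-11/6,\\
k&=y^3+\eta+\tfrac32({\rm Im}\,\varphi-y\,{\rm Re}\,\varphi').
\end{aligned}
$$
For $B\neq0$, the vacuum conditions are
$$
\bar S=-\frac{f^0A}{3h^1B},\qquad
\mathcal E\equiv k\,(\bar BA'-\bar AB')-(\partial_uk)\,(A\bar B-\bar AB)=0 . \tag{10}
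$$

**Perturbative solution.** Define
$$
R=-\tfrac32(p_1+p_2),\qquad \Delta=R^2+3p_1p_2,\qquad e=|u|^2-R-\frac{2\eta}{y}.
$$
Let $\mathcal E_0$ denote $\mathcal E$ at $\varphi=0$. Expanding (10) gives
$$
{\rm Im}\,\mathcal E_0=4xy\,(y^3+\eta)\,e,\qquad {\rm Re}\,\mathcal E_0=Q(y)+eM, \tag{11}
$$
where
$$
\begin{aligned}
Q(y)&=(2y^3-\eta)\Delta-4\eta\left(2y^4-3Ry^2-8\eta y-\eta^2/y^2\right),\\
M&=4y^2(y^3+4\eta)-(2y^3-\eta)(e+4\eta/y).
\end{aligned}
$$
If $\eta$ is dropped, solutions with $x\ne0$ require $\Delta=0$ and fill the circle $|u|^2=R$. These are the flat directions of [5]. The CP-invariant $\zeta(3)$ term lifts them and fixes $y$ at a root of $Q$.

We take
$$
(f^0,f_1,h_0,h^1)=(2,37,-48,1),\qquad N_{\rm flux}=133, \tag{12}
$$
for which $p_1=50/3$, $p_2=-299/6$, $R=199/4$ and $\Delta=-797/48$.

Consider the box $6.95\le y\le6.97$, $|e|\le10^{-4}$, with $x>0$. In it, $1.21<x<1.33$ and $|u|<7.1$. Direct substitution gives $Q(6.95)>69$ and $Q(6.97)<-79$. Throughout the box, $0<M<7\times10^4$ and $4xy(y^3+\eta)>1.1\times10^4$. In the coordinates $(y,e)$ we also have
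$$
\begin{aligned}
\partial_y{\rm Re}\,\mathcal E_0&<-7000, & |\partial_e{\rm Re}\,\mathcal E_0|&<7\times10^4,\\
|\partial_y{\rm Im}\,\mathcal E_0|&<6, & \partial_e{\rm Im}\,\mathcal E_0&>10^4 .
\end{aligned} \tag{13}
$$

**Instanton corrections.** Two solutions of the Picard–Fuchs equation are $\varpi=\sum_{m\ge0}a_mt^m$ and $\varpi\ln t+\sum_{m\ge1}b_mt^m$, where
$$
a_m=\prod_{j=1,3,5,7}\frac{(j/8)_m}{m!},\qquad
b_m=a_m\sum_{j=1,3,5,7}\ \sum_{l=0}^{m-1}\left(\frac1{l+j/8}-\frac1{l+1}\right).
$$
With $q=e^{2\pi iu}$ and $\phi=\varpi^{-1}\sum b_mt^m$, the mirror map and the Yukawa coupling are [15]
$$
2^{16}q=t\,e^{\phi},\qquad F'''=\frac{2}{(1-t)\,\varpi^2\,(1+t\phi')^3}.
$$

The $a_m$ decrease, and the inner sum in $b_m$ lies between $0$ and $8/j$. Hence $a_m<0.026$ and $0\le b_m<0.35$ for $m\ge1$. For $|t|\le0.1$ it follows that
$$
|\varpi-1|<0.003,\qquad |\phi|<0.04,\qquad |t\phi'|<0.05,\qquad |F'''|<3 .
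$$

On $|t|=0.1$ we have $|te^\phi|>0.096>2^{16}\times10^{-6}$. By Rouché's theorem, $t$ is a holomorphic function of $q$ for $|q|\le10^{-6}$. Cauchy's estimate then bounds the coefficient of $q^m$ in $F'''$ by $3\times10^{6m}$.

In our box $|q|<2\times10^{-19}$. Summing over all instantons, we conclude that $\varphi$ and its first three derivatives are smaller than $10^{-12}$ in modulus.

Each of $\mathcal E$, $\partial_u\mathcal E$ and $\partial_{\bar u}\mathcal E$ is a sum of at most twelve products of three factors. The factors are $A$, $B$, $k$, their derivatives up to second order, and conjugates. Each factor is smaller than $10^3$, and $\varphi$ shifts it by less than $10^{-10}$. Each of the three sums therefore changes by less than $4\times10^{-3}$.

Since $|\partial u/\partial y|<6$ and $|\partial u/\partial e|<1$, the derivatives in (13) change by less than $0.1$.

**The exact vacuum.** By these bounds, ${\rm Re}\,\mathcal E$ has opposite signs on the two $y$-faces of the box, and ${\rm Im}\,\mathcal E$ has opposite signs on the two $e$-faces. The Poincaré–Miranda theorem gives a zero of $\mathcal E$ in the box.

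The Jacobian of $\mathcal E$ is nonzero there by (13). Since $|B|>96$, the first equation in (10) determines $S$ nondegenerately. The vacuum is thus nondegenerate for the exact periods. It lies at
$$
u\simeq1.275+6.959\,i,\qquad S\simeq-0.845+4.676\,i . \tag{14}
$$

To verify CP violation we need less precision than (14). Up to the instanton terms, $A/B=u-(u/6+4i\eta)/B$, so $|A/B-u|<0.06$ throughout the box. This gives $-0.93<{\rm Re}\,S<-0.76$ and ${\rm Im}\,S>4.5$. Such an $S$ is not $SL(2,\mathbb Z)$-equivalent to $-\bar S$, so no duality restores CP.

The charge in (12) is below the value 972 used with these periods in [16]. The available charge depends on the orientifold, and we do not construct a brane sector here.

Equation (11) also has CP-breaking solutions at much smaller charge. For example, $(f^0,f_1,h_0,h^1)=(1,-4,-4,-1)$ has $N_{\rm flux}=8$ and gives $u\simeq0.71+2.43i$, $S\simeq1.41+1.34i$. For this flux we have not bounded the instanton corrections.

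## 5 Conclusions

We have shown that the monodromy group decides whether CP-invariant fluxes can break CP at an isolated vacuum. In symmetric geometries, convexity always supplies a flat direction leading to a CP-conserving vacuum. In every other CY moduli space with a CP symmetry, nondegenerate CP-breaking vacua are dense at arbitrarily weak coupling, and their number is given by (7).

The result holds for any number of moduli and for both classes of superpotential. It covers the one-modulus models and the even superpotentials for which Ref. [5] found no spontaneous CP violation. The mirror octic shows the mechanism explicitly: the $\zeta(3)$ term preserves CP but lifts the flat direction of the cubic model.

The CP-odd expectation values are also correlated. Whatever the CP-invariant flux, ${\rm Re}\,S/{\rm Im}\,S$ is an eigenvalue of $-Y^{-1}\Theta$, which depends only on the complex structure.

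Our theorem does not say how many of these vacua fit within the tadpole of a given orientifold. Nor does it exclude CP-conserving vacua of the same flux elsewhere in moduli space. It would be interesting to combine these vacua with Kähler moduli stabilization and a matter sector, where the relation (4) could constrain the strong CP and CKM phases.
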